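\documentclass[onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}
\allowdisplaybreaks[1]
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\hk}{\mathrm{hk}}

\begin{document}

\title{Thermodynamic uncertainty relation with a Landauer cost for unidirectional transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a thermodynamic uncertainty relation (TUR) that remains informative when unidirectional transitions strongly deplete the states they leave. In this regime the entropy production and the pseudo-entropy production diverge, and bounds based on them vanish. We show that both can be replaced by the housekeeping entropy production plus a preparation cost of the Landauer type. This cost is the relative entropy of the initial distribution, plus one relative entropy for each unidirectional transition, evaluated on the distribution of states where such transitions land. Transitions into absorbing states cost nothing, however fast they are. The relation holds for all currents, initial conditions and observation times, on any finite network with constant rates. The coefficients of its three entropic terms are optimal, and the remainder per transition is logarithmic in the cost. In steady state the same method gives a family of bounds that contains the TUR of Pal, Reuveni and Rahav as a limit. For a random walk with resetting, our bound captures about half of the variance in a limit where the earlier thermodynamic and kinetic bounds tend to zero. For enzymes, it limits the precision of turnover in terms of the binding constant, for any number of hidden conformations.
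\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Precision has a thermodynamic price. The thermodynamic uncertainty relation (TUR) states that the squared mean of a steady-state current, divided by its variance, cannot exceed half of the entropy produced during the observation \cite{BaratoSeifert,Gingrich}. The relation was later extended to arbitrary initial states \cite{Liu} and to driven systems \cite{Koyuk}. Its appeal is that a single thermodynamic quantity constrains the fluctuations of a network whose details may be unknown.

Many models contain transitions that have no reverse, such as resetting \cite{Evans}, catalysis, or absorption at a target. Pal, Reuveni and Rahav \cite{PRR} showed that a current $\F$, observed for a time $\T$ in such a model, obeys
\begin{equation}
\Var[\F]\ge \frac{2\,[\T\dot F(\T)]^2}{\Sigma_{\rm rev}+2\Sigma_{\rm uni}} .
\label{eq:PRR}
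\end{equation}
Here $\dot F(\T)=d\langle\F\rangle/d\T$, $\Sigma_{\rm rev}$ is the entropy production of the bidirectional transitions, and $\Sigma_{\rm uni}$ is the mean number of unidirectional ones. We set $k_{\rm B}=1$. The same authors obtained a version for first-passage times \cite{PRRfpt}.

Equation~(\ref{eq:PRR}) has since been refined in several ways. Shiraishi \cite{Shiraishi} derived it from a tighter bound based on the pseudo-entropy production, which also implies the kinetic \cite{Terlizzi} and thermodynamic-kinetic \cite{Vo} relations. Exact fluctuation-response identities allow one to subtract the variance inherited from the initial state \cite{Aslyamov,VanVu}. In multicyclic networks the pseudo-entropy production can be lowered by optimizing over hidden currents \cite{vanderMeer}. The clock uncertainty relation \cite{Prech,Macieszczak} improves the kinetic bound by using the mean residual time. The most precise current of a given model can also be characterized exactly \cite{Busiello}, although this requires the full kinetics.

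The thermodynamic bounds in this list share a weakness. A fast unidirectional transition empties the states around its origin, and the resulting density gradient produces entropy. The amount produced per event is the logarithm of a density ratio, and it diverges at a perfectly absorbing boundary. The pseudo-entropy production diverges there as well, and so do the activity and the inverse residual time when the motion is diffusive. The actual precision can stay finite all along. Logarithmic bounds on the hitting times of reversible chains \cite{Norris,Chiclana} point to a different resource. These bounds concern one observable under detailed balance, and the variance bound of Chiclana \cite{Chiclana} again passes through the pseudo-entropy production.

In this work we remove the cost of depletion from the TUR. We prove a bound of the form (\ref{eq:PRR}) in which $\Sigma_{\rm rev}$ is replaced by $\Sigma_\hk+W$. The first term is the housekeeping entropy production, which vanishes when the bidirectional transitions obey detailed balance. The second is the free energy needed to prepare the initial state and the states produced by unidirectional transitions. It does not involve the populations that these transitions leave behind. The derivation rests on an entropy balance that couples the master equation to the backward equation of the observable.

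Section~\ref{sec:model} defines the models and the costs. Section~\ref{sec:tur} derives the main result, Eq.~(\ref{eq:main}), and shows that its coefficients are optimal. Section~\ref{sec:app} treats resetting and enzyme kinetics, and Sec.~\ref{sec:disc} discusses the scope of the results. Two technical steps are proved in the appendices.

\section{Model and setup}
\label{sec:model}

We consider a Markov jump process on a finite set of states. Each transition $e:j\to i$ has a constant rate $k_e>0$, and several transitions may connect the same states. In sums over $e$, the indices $j$ and $i$ always denote the initial and final states of $e$. Bidirectional transitions come in mutually reversed pairs $(e,\bar e)$, which we call links. The remaining transitions are unidirectional and form the set $\U$. As in Ref.~\cite{PRR}, one is free to regard any link as two unidirectional transitions.

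A state with no outgoing transitions is absorbing, and the set of all other states is denoted by $\Omega$. The probabilities $P_i(t)$ solve the master equation, starting from an arbitrary distribution $P(0)$ on $\Omega$. We study the currents
\begin{equation}
\F=\sum_e w_e n_e ,
\end{equation}
where $n_e$ counts the occurrences of $e$ up to time $\T$. The weights satisfy $w_{\bar e}=-w_e$ on links and are arbitrary on $\U$.

Let $\pi$ be a strictly positive distribution on $\Omega$ that is stationary when all unidirectional transitions are switched off. Such a distribution always exists. If the links split $\Omega$ into several components, their relative weights may be chosen freely. We write $D(\mu\|\pi)=\sum_{i\in\Omega}\mu_i\ln(\mu_i/\pi_i)$ for the relative entropy.

The housekeeping entropy production \cite{HatanoSasa,Esposito3} of the links is
\begin{equation}
\Sigma_\hk=\int_0^\T\! dt\,\sigma_\hk[P(t)],\qquad
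\sigma_\hk[y]=\sum_{e\notin\U}k_e y_j A_e,\qquad
A_e=\ln\frac{k_e\pi_j}{k_{\bar e}\pi_i}.
\end{equation}
It vanishes if the links obey detailed balance. Since $\ln x\ge1-1/x$, the coefficient of each $y_j$ in $\sigma_\hk[y]$ is at least $\sum_e(k_e-k_{\bar e}\pi_i/\pi_j)$, summed over the bidirectional transitions out of $j$. This sum is zero because $\pi$ is stationary. Hence
\begin{equation}
0\le\sigma_\hk[y]\le\sigma_\hk[P]\qquad\text{whenever }0\le y\le P .
\label{eq:hkmono}
\end{equation}

Next, let $J_i(t)$ be the flux of unidirectional transitions that land on the state $i\in\Omega$. We define
\begin{equation}
J(t)=\sum_{i\in\Omega}J_i(t),\qquad \nu_i(t)=\frac{J_i(t)}{J(t)},\qquad N=\int_0^\T\! dt\,J(t).
\end{equation}
Thus $\nu(t)$ is the landing distribution, and $N\le\Sigma_{\rm uni}$ is the mean number of unidirectional transitions that do not end in absorption. The \emph{preparation cost} is
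\begin{equation}
W=D\big(P(0)\|\pi\big)+\int_0^\T\! dt\,J(t)\,D\big(\nu(t)\|\pi\big),
\label{eq:W}
\end{equation}
where the integrand is zero when $J=0$. Under detailed balance, $D(\mu\|\pi)$ is the least work, in units of the temperature, needed to prepare $\mu$ from equilibrium \cite{EspositoLandauer}. For resetting to a single state $0$, each event contributes $\ln(1/\pi_0)$ to $W$. The connection between resetting and Landauer's principle was studied in Ref.~\cite{Fuchs}.

It is instructive to compare $W$ with $\Sigma_{\rm rev}$. In the absence of absorbing states, differentiating $D(P\|\pi)$ in time gives
\begin{equation}
\Sigma_{\rm rev}=\Sigma_\hk+D\big(P(0)\|\pi\big)-D\big(P(\T)\|\pi\big)
+\int_0^\T\! dt\sum_{e\in\U}k_eP_j\,\ln\frac{P_i/\pi_i}{P_j/\pi_j}.
\label{eq:decomp}
\end{equation}
The last term diverges when a departure state $j$ is emptied at a fixed flux. No such term appears in $W$.

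\section{TUR with a preparation cost}
\label{sec:tur}

\subsection{A weighted bound on the variance}

Let $h_j(t)$ be the mean of the current accumulated between $t$ and $\T$, given that the state at time $t$ is $j$. It satisfies $h(\T)=0$ and
\begin{equation}
-\dot h_j=r_j\equiv\sum_{e:\,j\to i}k_e z_e,\qquad z_e=w_e+h_i-h_j .
\end{equation}
The current accumulated up to $t$, plus $h$ evaluated at the present state, is a martingale that jumps by $z_e$ when $e$ occurs. This gives the known decomposition \cite{Aslyamov,VanVu}
\begin{equation}
\Var[\F]=\Var_{P(0)}[h(0)]+V,\qquad V=\int_0^\T\! dt\sum_e k_eP_jz_e^2 .
\label{eq:var}
\end{equation}
Differentiating the definition of $r$ shows that $r$ solves the backward equation
\begin{equation}
\dot u_j=-\sum_{e:\,j\to i}k_e(u_i-u_j).
\label{eq:back}
\end{equation}
This equation preserves positivity backward in time, and $\sum_jy_ju_j$ is constant for any solution $y$ of the master equation. Evaluating this constant at $t=\T$, we find
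\begin{equation}
\sum_jP_j(t)\,r_j(t)=\dot F(\T)\qquad\text{for all }0\le t\le\T .
\label{eq:conserved}
\end{equation}
Note also that $r$ vanishes on absorbing states.

Now take a solution of the master equation with $0\le y\le P$ on an interval $[t_1,t_2]\subset[0,\T]$. Write $f_e=k_ey_j$ for its fluxes, and attach an arbitrary weight $\chi_j(t)$ to each state. Since $z_{\bar e}=-z_e$ on links,
\begin{equation}
\sum_jy_j\chi_jr_j=\sum_{\rm links}(f_e\chi_j-f_{\bar e}\chi_i)z_e+\sum_{e\in\U}f_e\chi_jz_e .
\end{equation}
The Cauchy--Schwarz inequality and $f_e\le k_eP_j$ then give
\begin{equation}
\Big[\int_{t_1}^{t_2}\!dt\sum_jy_j\chi_jr_j\Big]^2\le V\int_{t_1}^{t_2}\!dt\,\K,\qquad
\K=\sum_{\rm links}\frac{(f_e\chi_j-f_{\bar e}\chi_i)^2}{f_e+f_{\bar e}}+\sum_{e\in\U}f_e\chi_j^2 .
\label{eq:CS}
\end{equation}
Links that carry no flux are omitted from the sum.

For $y=P$ and $\chi=1$, Eq.~(\ref{eq:CS}) is the pseudo-entropy production bound. We denote the corresponding $\K$ by $\K_{\rm ps}$. State-dependent weights also underlie the clock relation \cite{Prech,Macieszczak}. Our aim is to choose weights that suppress depleted states without reducing the left-hand side appreciably.

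\subsection{A regularized entropy balance}

A small population alone does not justify discarding a state, because $r$ may be very large there. The weights should therefore depend on both quantities. Let $u\ge0$ be a solution of Eq.~(\ref{eq:back}) that vanishes on absorbing states, and define
\begin{equation}
\rho_i=\frac{y_iu_i}{\pi_i},\qquad \chi_i=\frac{\rho_i}{1+\rho_i},\qquad s_i=\ln(1+\rho_i),\qquad \LL=\sum_iy_is_i\ge0 .
\label{eq:defs}
\end{equation}
On absorbing states we set $\rho_i=0$. The mean $\bar\rho=\sum_{i\in\Omega}\pi_i\rho_i=\sum_iy_iu_i$ is constant in time. Following a function of two flows in time is the strategy of the heat-flow method of harmonic analysis \cite{Carbonaro}. The particular functional $\LL$ is tailored to Eq.~(\ref{eq:CS}).

We have $d(y_is_i)/dt=(s_i+\chi_i)\dot y_i+y_i\chi_i\dot u_i/u_i$. Inserting the two evolution equations yields
\begin{equation}
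\dot\LL=\sum_e\Lambda_e,\qquad \Lambda_e=f_e\Big[s_i+\chi_i-s_j-\chi_j\frac{u_i}{u_j}\Big].
\label{eq:Lambda}
\end{equation}
Here $\chi_j/u_j$ stands for $y_j/[\pi_j(1+\rho_j)]$, which is well defined even if $u_j=0$.

The key step is an inequality for a single link, proved in Appendix~\ref{app:link}:
\begin{equation}
2\,\frac{(f_e\chi_j-f_{\bar e}\chi_i)^2}{f_e+f_{\bar e}}\le-\Lambda_e-\Lambda_{\bar e}+(f_e-f_{\bar e})A_e+(k_e\pi_j-k_{\bar e}\pi_i)(\Xi_i-\Xi_j),
\label{eq:link}
\end{equation}
where $\Xi_i=(y_i/\pi_i)(1-\chi_i)(1+2s_i)$. The last term sums to zero over all links, because the stationary currents of $\pi$ are divergence free. The terms containing $A_e$ sum to $\sigma_\hk[y]$. We thus obtain the balance
\begin{equation}
2\K\le-\dot\LL+\sigma_\hk[y]+\sum_{e\in\U}\big(2f_e\chi_j^2+\Lambda_e\big).
\label{eq:balance}
\end{equation}

It remains to estimate the unidirectional terms. The function $s-2\chi^2=-\ln(1-\chi)-2\chi^2$ vanishes at $\chi=0$ and has derivative $(1-2\chi)^2/(1-\chi)\ge0$. Hence $2\chi_j^2\le s_j$, and
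\begin{equation}
2f_e\chi_j^2+\Lambda_e\le f_e(s_i+\chi_i).
\label{eq:uni}
\end{equation}
The population of the departure state has now dropped out of the price per transition. If $i$ is absorbing, the right-hand side is zero.

For any distribution $\mu$ on $\Omega$ and any function $\phi$, Jensen's inequality gives the Gibbs bound
\begin{equation}
\sum_i\mu_i\phi_i\le D(\mu\|\pi)+\ln\sum_i\pi_ie^{\phi_i}.
\label{eq:gibbs}
\end{equation}
For $\phi=s$ the last term equals $\ln(1+\bar\rho)$. By Eq.~(\ref{eq:uni}), the sum in Eq.~(\ref{eq:balance}) is at most $\sum_{i\in\Omega}J_i(s_i+1)$. We apply Eq.~(\ref{eq:gibbs}) with $\mu=\nu$, integrate in time, and use Eq.~(\ref{eq:hkmono}) together with $\LL(t_2)\ge0$. The result is
\begin{equation}
2\int_{t_1}^{t_2}\!dt\,\K\le\LL(t_1)+\Sigma_\hk+\int_{t_1}^{t_2}\!dt\,J\,\big[D(\nu\|\pi)+1+\ln(1+\bar\rho)\big].
\label{eq:cost}
\end{equation}

\subsection{Counting observables}

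Throughout the rest of the derivation we take $\dot F(\T)>0$. The case $\dot F(\T)=0$ is trivial, and a negative value is handled by reversing the sign of $\F$. We also fix an arbitrary $\eta\in(0,1)$.

Suppose first that $\sum_{e:j\to i}k_ew_e\ge0$ for every $j$. This is the case, for instance, when $\F$ counts resetting or catalytic events. Then $r(\T)\ge0$, and so $r\ge0$ at all earlier times. We choose $[t_1,t_2]=[0,\T]$, $y=P$, and $u=\bar\rho\,r/\dot F(\T)$ with $\bar\rho=1/\eta-1$. This normalization is consistent with Eq.~(\ref{eq:conserved}). The convexity of $\rho^2/(1+\rho)$ gives
\begin{equation}
\sum_jP_j\chi_jr_j=\frac{\dot F(\T)}{\bar\rho}\sum_{j\in\Omega}\pi_j\frac{\rho_j^2}{1+\rho_j}\ge(1-\eta)\dot F(\T).
\end{equation}
Equation~(\ref{eq:gibbs}) gives $\LL(0)\le D(P(0)\|\pi)+\ln(1/\eta)$. Substitution into Eqs.~(\ref{eq:CS}) and (\ref{eq:cost}) yields
\begin{equation}
\Var[\F]\ge\frac{2(1-\eta)^2\,[\T\dot F(\T)]^2}{\Sigma_\hk+W+N+(1+N)\ln(1/\eta)} .
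\label{eq:count}
\end{equation}

\subsection{Arbitrary currents}

In general $r$ takes both signs, and its positive part can be much larger than its mean. We deal with this by restarting the argument at a suitable time, using only the part of the ensemble on which $r$ is positive.

Write $r^+=\max(r,0)$ and $m(t)=\sum_jP_j(t)r_j^+(t)$. Let $t_1$ maximize the continuous function $(\T-t)m(t)$ on $[0,\T]$, and put $m_1=m(t_1)$. Since $m(0)\ge\dot F(\T)$ by Eq.~(\ref{eq:conserved}),
\begin{equation}
(\T-t_1)m_1\ge\T\dot F(\T)>0 .
\label{eq:max}
\end{equation}
Set $t_2=\T-\eta(\T-t_1)$. The choice of $t_1$ implies $m(t_2)\le m_1/\eta$.

Let $y$ solve the master equation from time $t_1$, with $y_j(t_1)=P_j(t_1)$ if $r_j(t_1)>0$ and $y_j(t_1)=0$ otherwise. Then $0\le y\le P$ and $\sum_jy_jr_j=m_1$ on $[t_1,t_2]$. Let $\hat r$ solve Eq.~(\ref{eq:back}) with $\hat r(t_2)=r^+(t_2)$. It vanishes on absorbing states and satisfies $\hat r\ge r^+$ on $[t_1,t_2]$. We take $u=\hat r/(\eta m_1)$. Evaluating $\bar\rho$ at $t_2$ gives
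\begin{equation}
\bar\rho\le\frac{m(t_2)}{\eta m_1}\le\eta^{-2}.
\end{equation}

The part of the signal removed by the weights is small, since
\begin{equation}
\sum_jy_j(1-\chi_j)r_j\le\sum_jy_j(1-\chi_j)\hat r_j=\eta m_1\sum_{j\in\Omega}\pi_j\chi_j\le\eta m_1 .
\end{equation}
Together with Eq.~(\ref{eq:max}), this implies
\begin{equation}
\int_{t_1}^{t_2}\!dt\sum_jy_j\chi_jr_j\ge(t_2-t_1)(1-\eta)m_1\ge(1-\eta)^2\,\T\dot F(\T).
\label{eq:signal}
\end{equation}

Finally, the free energy present at the restart time must have been supplied earlier. Appendix~\ref{app:restart} shows that
\begin{equation}
\LL(t_1)\le D\big(P(0)\|\pi\big)+1+\ln(1+\bar\rho)+\int_0^{t_1}\!dt\,J\,\big[D(\nu\|\pi)+\ln2\big].
\label{eq:restart}
\end{equation}
The time integrals in Eqs.~(\ref{eq:cost}) and (\ref{eq:restart}) cover disjoint intervals, so no transition is charged twice. Combining these two estimates with Eqs.~(\ref{eq:CS}) and (\ref{eq:signal}), we arrive at
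\begin{equation}
\boxed{\;\Var[\F]\ge\frac{2(1-\eta)^4\,[\T\dot F(\T)]^2}{\Sigma_\hk+W+(1+N)\left[1+\ln(1+\eta^{-2})\right]}\;}
\label{eq:main}
\end{equation}
This is our main result. It holds for every $\eta\in(0,1)$, every current, every initial condition and every observation time. The derivation shows that $\Var[\F]$ may be replaced by the smaller quantity $V$, here and in Eq.~(\ref{eq:count}).

The parameter $\eta$ is easily eliminated. Let $x=(\Sigma_\hk+W)/(1+N)$ be the cost per preparation, and take $\eta=1/(20+x)$. We then have $(1-\eta)^{-4}\le1+5\eta$ and $1+\ln(1+\eta^{-2})\le1.01+2\ln(20+x)$. Since $2\ln(20+x)\le0.3\,(20+x)$, it follows that
\begin{equation}
\Var[\F]\ge\frac{2\,[\T\dot F(\T)]^2}{\Sigma_\hk+W+(1+N)\left[8+2\ln(20+x)\right]} .
\label{eq:explicit}
\end{equation}
For large $x$ this is the usual TUR, with its usual constant, but with $\Sigma_\hk+W$ in place of the entropy production.

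One special case deserves emphasis. If the links obey detailed balance and all unidirectional transitions are absorbing, then $\Sigma_\hk=N=0$ and $W=D(P(0)\|\pi)$. The initial free energy alone then limits the precision of every current at every time, wherever the sinks are placed and however fast they are.

\subsection{Optimality and residence times}
\label{sec:sharp}

The cost $\Sigma_\hk+W$ has three parts: the housekeeping term and the two terms in Eq.~(\ref{eq:W}). We now show that none of them can be multiplied by a factor smaller than one in Eq.~(\ref{eq:explicit}), even at the price of adding an arbitrary constant multiple of $1+N$. We call $\mathcal P=[\T\dot F(\T)]^2/\Var[\F]$ the precision. The examples use hopping rates $k_+$ and $k_-=k_+e^{-\epsilon}$, with drift $v=k_+-k_->0$.

For the housekeeping term, take the net displacement on a uniform ring in steady state. Then $W=N=0$, $\Sigma_\hk=\epsilon v\T$ and $\mathcal P=v\T\tanh(\epsilon/2)$. The ratio $\mathcal P/\Sigma_\hk$ tends to $1/2$ as $\epsilon\to0$, while $\Sigma_\hk$ can be kept arbitrarily large.

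For the two terms in $W$, take a chain $0,\dots,L$ with the same rates. Add a reset $L\to0$ at rate $v$, and start from the state $0$. Here $\Sigma_\hk=0$ and $\pi_l\propto e^{\epsilon l}$, so that
\begin{equation}
W=(1+N)\ln(1/\pi_0),\qquad \epsilon L\le\ln(1/\pi_0)\le\epsilon L+\ln(L+1).
\end{equation}
Give the step $l\to l+1$ the weight $d_l=1-e^{-\epsilon(l+1)}$, and give the reset the weight $c=1+k_-d_{L-1}/v\le k_+/v$. With this choice $r_j=v$ in every state, and the weights around the cycle add up to $L+1$. If $n$ is the number of resets, then $(L+1)n\le\F<(L+1)(n+1)$. Thus $N\le v\T/(L+1)\le N+1$, and Eq.~(\ref{eq:var}) gives
\begin{equation}
\Var[\F]\le(k_++k_-)\T+c^2N,\qquad
\mathcal P\ge\frac{v\T}{\coth(\epsilon/2)+c^2/(L+1)} .
\end{equation}

Let first $\T\to\infty$, then $L\to\infty$, and finally $\epsilon\to0$. The cost is dominated by the resets, $x$ diverges, and the lower bound on $\mathcal P/W$ tends to $1/2$.

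Alternatively, fix $0<\delta<1$ and take $v\T=(1-\delta)(L+1)$. Whenever $n\ge1$ we have $\F-v\T\ge\delta n(L+1)$. Hence $N\le\Var[\F]/[\delta(L+1)]^2=O(1/L)$, and the cost is dominated by the initial state. As $L\to\infty$, the lower bound on $\mathcal P/W$ tends to $(1-\delta)\tanh(\epsilon/2)/\epsilon$. This is again arbitrarily close to $1/2$.

A term proportional to $1+N$ is needed too. Two states joined by opposite unidirectional transitions of equal rate, with $P=\pi$ uniform, have $\Sigma_\hk=W=0$. Their jump count is Poissonian, so $\mathcal P=N$. A single state that decays into an absorbing one has $\Sigma_\hk=W=N=0$, although $\mathcal P>0$ for the decay count.

Reference~\cite{PRR} also allows $\F$ to contain a residence term $\int_0^\T dt\,q_{X(t)}$, where $X(t)$ is the state at time $t$. In that case $-\dot h=r+q$. The function $r+q-\max_iq_i$ solves Eq.~(\ref{eq:back}), is bounded above by $r$, and is nonpositive on absorbing states. We may use it in place of $r$ in the construction of $m$, $y$ and $\hat r$. Applying this to $\pm\F$ shows that Eq.~(\ref{eq:main}) holds with $\dot F(\T)$ replaced by its distance from the interval $[\min_iq_i,\max_iq_i]$.

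Some restriction of this kind is unavoidable, because residence terms can saturate the older bounds \cite{DechantSasa}. In a steady state, choose $w_e=(f_e-f_{\bar e})/(f_e+f_{\bar e})$ on links, with $y=P$. Choose also $w_e=1$ on $\U$ and $q_j=-\sum_{e:j\to i}k_ew_e$. Then $\Var[\F]=\T\K_{\rm ps}$, while the squared numerator used in Ref.~\cite{PRR} is $[\T\dot F-\T\sum_jq_jP_j]^2=(\T\K_{\rm ps})^2$. With that numerator and unrestricted $q$, the pseudo-entropy production cannot be improved upon.

\section{Applications}
\label{sec:app}

\subsection{Stochastic resetting systems}

\subsubsection{A family of steady-state bounds}

Consider a strictly positive steady state $P$ of a model without absorbing states. Take $y=P$ and a constant $u=M>0$. With $g_i=P_i/\pi_i$, the weights $\chi_i=Mg_i/(1+Mg_i)$ are independent of time, and $\dot\LL=0$. Writing $\bar\chi=\sum_jP_j\chi_j$ and using $\int_0^\T dt\,r=h(0)$, we have
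\begin{equation}
\int_0^\T\!dt\sum_jP_j\chi_jr_j=\bar\chi\,\langle\F\rangle+\Cov_P[\chi,h(0)] .
\end{equation}
Equations~(\ref{eq:var}) and (\ref{eq:CS}), with two further uses of the Cauchy--Schwarz inequality, give $\bar\chi^2\langle\F\rangle^2\le\Var[\F]\,(\T\K+\Var_P[\chi])$. Inserting Eq.~(\ref{eq:balance}), we find
\begin{equation}
\Var[\F]\ge\frac{2\bar\chi^2\langle\F\rangle^2}
{\Sigma_\hk+\T\sum_{e\in\U}k_eP_j\left[\ln\dfrac{1+Mg_i}{1+Mg_j}+\chi_i-\chi_j+2\chi_j^2\right]+2\Var_P[\chi]} .
\label{eq:steady}
\end{equation}
As $M\to\infty$ all weights tend to one, and Eq.~(\ref{eq:decomp}) shows that Eq.~(\ref{eq:steady}) becomes Eq.~(\ref{eq:PRR}). The bound optimized over $M$ is therefore never weaker than Eq.~(\ref{eq:PRR}). At finite $M$ its denominator stays finite as the departure states are emptied at fixed flux.

\subsubsection{Diffusion to a target, followed by resetting}

We now show that the gain over earlier bounds can be arbitrarily large. Take states $0,\dots,L$, where $0$ is a reservoir and the others discretize a channel. The walker enters the channel through the transition $0\to1$ at rate $2L$. All other nearest-neighbor hops, including $1\to0$, have rate $2L^2$. A unidirectional transition $L\to0$, also of rate $2L^2$, resets the walker at the far end.

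The links obey detailed balance with $\pi_0=1/2$ and $\pi_l=1/(2L)$ for $l\ge1$. The steady state is
\begin{equation}
\frac{P_l}{\pi_l}=\frac43\,\frac{L+1-l}{L+1},\qquad J=\frac{4L}{3(L+1)} .
\end{equation}
Let $n$ be the number of resets, whose mean is $N=J\T$. The forward and backward fluxes on the link $(l,l+1)$ are $J(L+1-l)$ and $J(L-l)$. It follows that
\begin{equation}
\Sigma_{\rm rev}=N\ln(L+1),\qquad \T\K_{\rm ps}=N\sum_{l=0}^L\frac1{2l+1}\ge\frac N2\ln(2L+3).
\end{equation}

Consider the long-time Fano factor $\Var[n]/N$. The pseudo-entropy production bounds it from below by a quantity no larger than $2/\ln(2L+3)$, which vanishes as $L\to\infty$. This bound is at least as tight as Eq.~(\ref{eq:PRR}) for any choice of which links to treat as unidirectional. It is also at least as tight as the kinetic and thermodynamic-kinetic relations. Subtracting the initial variance has no effect at long times, and a single cycle leaves no hidden currents to optimize. All escape rates are at least $2L$, so the clock relation gives a bound of order $1/L$ or less. The Aldous--Shepp bound \cite{AldousShepp}, based on the number of states, gives $1/(L+1)$.

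In contrast, $W\le\ln(4/3)+N\ln2$ for every $L$. Equation~(\ref{eq:count}) with $\eta=1/8$ yields
\begin{equation}
\Var[n]\ge\frac{N^2}{1.6+2.5\,N}\qquad\text{for all $L$ and all $\T$.}
\label{eq:example}
\end{equation}
The long-time Fano factor is thus at least $0.4$. Equation~(\ref{eq:main}) similarly gives an $L$-independent bound for every other current and every initial condition with bounded $D(P(0)\|\pi)$.

For comparison, the exact long-time Fano factor is the squared coefficient of variation of the cycle time. The mean time to advance from $l$ is $\Delta_l=(L+l)/(2L^2)$, and the corresponding bond is crossed $2(L-l)+1$ times per cycle on average. The martingale argument behind Eq.~(\ref{eq:var}) then gives
\begin{equation}
\lim_{\T\to\infty}\frac{\Var[n]}{N}=\frac{\sum_{l=0}^L[2(L-l)+1]\Delta_l^2}{\big(\sum_{l=0}^L\Delta_l\big)^2}\;\xrightarrow{L\to\infty}\;\frac{22}{27}.
\end{equation}
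Equation~(\ref{eq:example}) recovers about half of this value.

\subsection{Enzyme kinetics}

Consider an enzyme with any number of free and substrate-bound conformations, at a fixed substrate concentration $[\mathrm S]$. Assume that binding, unbinding and conformational changes obey detailed balance. Catalysis is unidirectional and may occur from any bound conformation, at any rate. Without catalysis, the enzyme would be free with probability $\pi_{\rm free}=1/(1+[\mathrm S]/K_d)$, which defines the dissociation constant $K_d$. In the Michaelis--Menten scheme, $[\mathrm S]/K_d=k_{on}/k_{off}$.

For a single cycle, let the enzyme start in equilibrium among its free conformations, and let catalysis lead to an absorbing state. Then $\Sigma_\hk=N=0$ and $W=\ln(1+[\mathrm S]/K_d)$. Let $S(t)$ be the probability that no product has formed by time $t$. The number of products has mean $1-S$ and variance $S(1-S)$, so Eq.~(\ref{eq:count}) becomes
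\begin{equation}
S(t)\,[1-S(t)]\ge\frac{2(1-\eta)^2\,t^2\dot S(t)^2}{\ln(1+[\mathrm S]/K_d)+\ln(1/\eta)} .
\label{eq:mm}
\end{equation}
The entropic and kinetic bounds of Ref.~\cite{PRR} for this observable involve time integrals over the hidden occupation probabilities. The denominator of Eq.~(\ref{eq:mm}) contains only an equilibrium property of the enzyme.

For repeated cycles, assume that product release returns the enzyme to the same distribution over free conformations. Each turnover then adds $\ln(1+[\mathrm S]/K_d)$ to $W$. In steady state, the number $n$ of products obeys
\begin{equation}
\lim_{\T\to\infty}\frac{\Var[n]}{\langle n\rangle}\ge\frac{2(1-\eta)^2}{1+\ln(1+[\mathrm S]/K_d)+\ln(1/\eta)} .
\label{eq:fano}
\end{equation}
Adding conformations cannot make such an enzyme arbitrarily regular. A measured violation of Eq.~(\ref{eq:fano}) would show that one of the assumptions fails. The enzyme could contain a driven cycle or a further irreversible step, or it could be left in a nonequilibrium conformation after release.

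\section{Discussion and outlook}
\label{sec:disc}

We have shown that the precision of currents is limited by the housekeeping entropy production and by the free energy of the states that unidirectional transitions prepare. The entropy produced in draining a depleted region can be arbitrarily large, yet it buys no precision beyond this limit. Absorption is the extreme case, since it prepares nothing and does not enter Eq.~(\ref{eq:main}) at all.

The new relation is not tighter than the earlier ones in every model. If resetting prepares a state of very small equilibrium weight and causes little depletion, $\Sigma_{\rm rev}$ may be smaller than $\Sigma_\hk+W$. The remainder term also matters when the cost per preparation is small. All of these bounds hold simultaneously, and in steady state Eq.~(\ref{eq:steady}) contains Eq.~(\ref{eq:PRR}). What Eq.~(\ref{eq:main}) adds is a finite-time bound that survives when the entropy production and pseudo-entropy production diverge. It requires only $\pi$, the initial distribution and mean transition counts or fluxes.

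Two questions remain open. Section~\ref{sec:sharp} shows that a term proportional to $1+N$ is necessary, but not that the logarithm in Eq.~(\ref{eq:explicit}) is. In addition, our proof uses constant rates through Eq.~(\ref{eq:conserved}), and we do not know whether a similar relation holds under time-dependent driving.

\appendix

\section{Proof of Eq.~(\ref{eq:link})}
\label{app:link}

We replace the link by a continuous segment, as is commonly done for random walks on graphs \cite{Varopoulos}. This reduces the inequality to the positivity of a quadratic form. It suffices to treat positive $y$ and $u$, since both sides of Eq.~(\ref{eq:link}) extend continuously to zero values.

Write $A=A_e$, $\alpha=k_e\pi_j$ and $\beta=k_{\bar e}\pi_i=\alpha e^{-A}$. Put
\begin{equation}
Z=\int_0^1\!d\xi\,e^{-A\xi},\qquad \kappa=\alpha Z,\qquad\text{so that}\quad\kappa A=\alpha-\beta .
\end{equation}
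On $0\le\xi\le1$, let $g$ and $u$ solve
\begin{equation}
g''=Ag',\qquad u''=-Au' .
\end{equation}
The boundary values are $g(0)=y_j/\pi_j$, $g(1)=y_i/\pi_i$, $u(0)=u_j$ and $u(1)=u_i$. Both functions are monotone, and hence positive. We extend $\rho=gu$, $\chi$, $s$ and $\Xi=g(1-\chi)(1+2s)$ to the segment. Note that $f_e=\alpha g(0)$ and $f_{\bar e}=\beta g(1)$.

Define $a=g'/g$ and $b=u'/u$, together with
\begin{equation}
\zeta=\chi b-(1-\chi)a,\qquad \omega=a+(1-\chi)\zeta=\chi(2-\chi)a+\chi(1-\chi)b .
\end{equation}
From $s'=\chi(a+b)=\omega+\chi\zeta$ and $\chi'=(1-\chi)s'$ we obtain
\begin{equation}
(g\chi)'=g\omega,\qquad \Xi'=g(a-\omega)+2g(1-\chi)\big[\omega-(s-\chi)\zeta\big].
\label{eq:derivs}
\end{equation}

We first estimate the left-hand side of Eq.~(\ref{eq:link}). Integrating the derivative of $g\chi e^{-A\xi}$ gives
\begin{equation}
f_e\chi_j-f_{\bar e}\chi_i=\alpha\int_0^1\!d\xi\,e^{-A\xi}\,g\,(A\chi-\omega).
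\label{eq:flux}
\end{equation}
We also have
\begin{equation}
\frac{\alpha^2}{\kappa}\int_0^1\!d\xi\,e^{-2A\xi}g=\frac{f_e+f_{\bar e}}2 .
\end{equation}
This identity is linear in $g$. It is verified on the solutions $g=1$ and $g=e^{A\xi}$, or on $g=1$ and $g=\xi$ when $A=0$. The Cauchy--Schwarz inequality now gives
\begin{equation}
2\,\frac{(f_e\chi_j-f_{\bar e}\chi_i)^2}{f_e+f_{\bar e}}\le\int_0^1\!d\xi\,\kappa g\,(A\chi-\omega)^2 .
\label{eq:wireCS}
\end{equation}

We turn to the right-hand side. The quantity $I=\kappa(Ag-g')=\kappa g(A-a)$ is constant along the segment. Integrating the derivative of $ge^{-A\xi}$ shows that $I=f_e-f_{\bar e}$. Since $u'=(u_i-u_j)e^{-A\xi}/Z$, we have $\kappa u'(0)=\alpha(u_i-u_j)$ and $\kappa u'(1)=\beta(u_i-u_j)$. Equation~(\ref{eq:Lambda}) can therefore be written as
\begin{equation}
\Lambda_e+\Lambda_{\bar e}=\Theta(1)-\Theta(0),\qquad \Theta=I(s+\chi)+\kappa g\chi b .
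\end{equation}
Using $(s+\chi)'=\chi(2-\chi)(a+b)$ and $b'=-Ab-b^2$, we find
\begin{equation}
\Theta'=\kappa g\big[A\omega-\chi(2-\chi)a^2-\chi^2b^2\big]=\kappa g\big[A\omega-\omega^2-\chi(2-\chi)\zeta^2\big].
\label{eq:theta}
\end{equation}
The right-hand side of Eq.~(\ref{eq:link}) is the integral of $-\Theta'+IA+\kappa A\,\Xi'$ over the segment. Equations~(\ref{eq:derivs}) and (\ref{eq:theta}) give
\begin{equation}
-\Theta'+IA+\kappa A\,\Xi'-\kappa g(A\chi-\omega)^2
=\kappa g\big[\chi(2-\chi)\zeta^2-2(1-\chi)(s-\chi)A\zeta+(1-\chi^2)A^2\big].
\label{eq:form}
\end{equation}

The bracket is a nonnegative quadratic form in $(\zeta,A)$. Indeed, $\chi\le s\le\rho/\sqrt{1+\rho}=\chi/\sqrt{1-\chi}$, so that
\begin{equation}
(1-\chi)^2(s-\chi)^2\le(1-\chi)\chi^2\le\chi(2-\chi)(1-\chi^2).
\end{equation}
Integrating Eq.~(\ref{eq:form}) and using Eq.~(\ref{eq:wireCS}) proves Eq.~(\ref{eq:link}).

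\section{Proof of Eq.~(\ref{eq:restart})}
\label{app:restart}

Here $g_i=P_i/\pi_i$ on $\Omega$ and $\ln_+g=\max(\ln g,0)$. Since $y\le P$, we have $1+\rho_i\le\max(1,g_i)(1+u_i)$. The total mass of $y$ is at most one, so Jensen's inequality gives
\begin{equation}
\LL\le\sum_{i\in\Omega}P_i\ln_+g_i+\sum_iy_i\ln(1+u_i)\le\sum_{i\in\Omega}P_i\ln_+g_i+\ln(1+\bar\rho).
\label{eq:B1}
\end{equation}
Define
\begin{equation}
H(t)=\sum_{i\in\Omega}\pi_i\big[g_i\ln_+g_i-(g_i-1)^+\big].
\end{equation}
The first sum on the right of Eq.~(\ref{eq:B1}) is at most $H+1$. The bracket in $H$ is bounded by the nonnegative function $g\ln g-g+1$, and therefore $H(0)\le D(P(0)\|\pi)$.

The bracket has the continuous derivative $\ln_+g$, so the master equation gives
\begin{equation}
\dot H=\sum_ek_e\pi_jg_j\,(\ln_+g_i-\ln_+g_j),
\label{eq:B2}
\end{equation}
with $\ln_+g_i$ read as zero for absorbing $i$. For a bidirectional transition we use
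\begin{equation}
g_j(\ln_+g_i-\ln_+g_j)\le(g_i-1)^+-(g_j-1)^+ ,
\end{equation}
which follows from $\ln x\le x-1$ by treating $g_j\ge1$ and $g_j<1$ separately. Multiplied by $k_e\pi_j$, the right-hand side sums to zero over $e\notin\U$, because $\pi$ is stationary.

The unidirectional transitions contribute at most $\sum_{i\in\Omega}J_i\ln_+g_i$ to Eq.~(\ref{eq:B2}). Since $\sum_i\pi_i\max(1,g_i)\le2$, Eq.~(\ref{eq:gibbs}) yields
\begin{equation}
\dot H\le J\,\big[D(\nu\|\pi)+\ln2\big].
\end{equation}
Integrating from $0$ to $t_1$ and substituting into Eq.~(\ref{eq:B1}) proves Eq.~(\ref{eq:restart}).

\end{document}
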